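\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\PAC}{\mathsf{PAC}\text{-}\mathsf{AC}}
\newcommand{\CERS}{\mathsf{CERS}}
\newcommand{\CEEA}{\mathsf{CEEA}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf{T}}

\title{A Short Proof That the Complete Extended Euclidean Scheme\\
Is Not in Piecewise Arithmetic $\mathrm{AC}^0$\\[4pt]
\large Iterated Matrix Multiplication Inside a Single Remainder}
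\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ferman: in characteristic zero, piecewise
arithmetic circuits of polynomial size and constant depth cannot output the
Euclidean remainders of two monic polynomials, and so cannot output their
complete extended Euclidean scheme.

We construct a pair of polynomials for which iterated matrix multiplication can
be read from the top two coefficients of one remainder. Commutators of
$2\times2$ matrices encode the matrix product in a three-term recurrence, and
the B\'ezout cofactor of the middle remainder is forced to solve that
recurrence. The argument uses no determinants, subresultants, normal remainder
sequences, formula balancing or depth hierarchy. The only theorem it quotes is
the lower bound of Limaye, Srinivasan, and Tavenas for iterated matrix
multiplication.
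\end{abstract}

\tableofcontents

\section{Introduction and main result}

Let $f,g$ be univariate polynomials over a field, with $\deg f>\deg g\geq0$.
Starting from $R_0=f$ and $R_1=g$, Euclid's algorithm performs the divisions
\[
R_{i-1}=Q_iR_i+R_{i+1},\qquad \deg R_{i+1}<\deg R_i,
\]
and stops on reaching zero. The B\'ezout cofactors are given by
$(U_0,V_0)=(1,0)$, $(U_1,V_1)=(0,1)$ and
\[
(U_{i+1},V_{i+1})=(U_{i-1},V_{i-1})-Q_i\,(U_i,V_i),
\]
so that $R_i=U_if+V_ig$. We write $\CERS$ for the problem of listing all
nonzero remainders, and $\CEEA$ for the problem of listing the quotients and
cofactors as well.

Andrews and Wigderson~\cite{AW} showed that the greatest common divisor lies in
$\PAC^0_\F$, the class of functions with piecewise arithmetic circuits of
polynomial size and constant depth. They asked whether the whole scheme does.
Ferman~\cite{Ferman} proved that it does not.

\begin{theorem}[Main theorem]\label{thm:main}
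Over every field $\F$ of characteristic zero, and for monic inputs,
$\CERS\notin\PAC^0_\F$. Hence also $\CEEA\notin\PAC^0_\F$.
\end{theorem}

Ferman's proof combines the depth hierarchy of~\cite{LST}, formula balancing
and the gadgets of~\cite{BIZ} to show that the continuant is hard. It then
extracts the continuant from the permutation expansion of a Hankel determinant,
identifies that determinant with a subresultant, and expresses the subresultant
through the remainders on a locus where the remainder sequence is normal. We
reach the same theorem by a more direct route.

\subsection*{The proof at a glance}

Let $\IMM_{n,d}$ be the $(1,1)$ entry of a product of $d$ generic $n\times n$
matrices, and take $d=3^k$.

\paragraph{Step 1: a matrix product is encoded in a recurrence.}
Using commutators, we choose $N=n^{O(k)}$ coefficients for the recurrence
$K_{i+1}=c_iK_i+K_{i-1}$, depending on a parameter $\eps$, so that
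$K_N/K_{N+1}-1$ has lowest term a constant times $\eps^d\,\IMM_{n,d}$.

\paragraph{Step 2: one remainder solves the recurrence.}
Take $f=x^m$, and let $R$ be the first remainder of degree at most $m/2$. Its
cofactor $V$ has degree less than $m/2$, and $R\equiv Vg\pmod{x^m}$. The
vanishing of the high coefficients of $R$ is a linear system in the coefficients
of $V$. For a suitable $g$, this system is the recurrence of Step~1, up to
scaling and a small error. The top two coefficients of $R$ then give
$K_N/K_{N+1}$.

\paragraph{Step 3: compare sizes.}
If $\CERS$ were in $\PAC^0_\F$, then $\IMM_{n,3^k}$ would have circuits of size
$n^{O(k)}$ and of depth independent of $k$. The known lower bound is
$n^{3^{\Omega(k)}}$.

\paragraph{New ingredients and earlier work.}
The new part is the argument of Step~2, which replaces the determinant and
subresultant calculations in Sections~4--7 of~\cite{Ferman} by one congruence.
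The choice $f=x^m$, the quadratic weights on the coefficients of $g$, and the
identity~\eqref{eq:squares} that explains those weights are taken from Ferman.
The connection between Euclid's algorithm and Hankel or Toeplitz systems is
classical~\cite{BGY}.

Step~1 is a short derivation of a known kind of simulation. Multiplying by means
of commutators goes back to Ben-Or and Cleve~\cite{BC}. Approximate simulation
by $2\times2$ matrices is due to Bringmann, Ikenmeyer, and Zuiddam~\cite{BIZ},
and the homogeneous form with ternary products is due to Dutta, Gesmundo,
Ikenmeyer, Jindal, and Lysikov~\cite{DGIJL}. Andrews and Wigderson already noted
that products of $2\times2$ matrices are hard for constant depth. We apply the
simulation directly to $\IMM_{n,d}$, which makes balancing and the depth
hierarchy unnecessary. The two circuit lemmas in Section~\ref{sec:models} are
standard, following \cite[Lemma~2.5]{AW} and Strassen~\cite{Strassen}; we
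include their proofs.

Ferman reports that Andrews and Wigderson obtained Theorem~\ref{thm:main}
independently. We have not seen their argument, and our comparisons are
with~\cite{Ferman}.

\section{Computational models and output conventions}\label{sec:models}

\subsection{Circuits and outputs}

We use the model of~\cite{AW,Ferman}. A \emph{division-free} circuit is built
from variables and constants of $\F$ by $+$ and $\times$ gates of unbounded
fan-in. A \emph{rational} circuit may also divide by nonzero rational functions.
A \emph{piecewise} circuit may in addition use select gates, which return their
first nonzero input, or $0$ if there is none. A piecewise circuit must not
divide by zero on any admissible input. Size counts wires, and depth is the
length of a longest path.

\begin{definition}
For $m>r\geq0$, the map $\CERS_{m,r}$ sends monic $f,g\in\F[x]$ of degrees $m,r$
to the coefficient vectors of the nonzero remainders $R_0,R_1,\ldots$, padded
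with zeros to $m+1$ vectors of length $m+1$. The map $\CEEA_{m,r}$ also outputs
the similarly padded lists of the $Q_i$, $U_i$ and $V_i$. Such a family is in
$\PAC^0_\F$ if its members have piecewise circuits of size $m^{O(1)}$ and depth
$O(1)$.
\end{definition}

From now on $\F$ has characteristic zero, $X$ is a finite set of variables, and
$\LL=\F(X,\eps)$. Let $\OO\subset\LL$ be the ring of fractions $A/B$ of
polynomials with $B(X,0)\neq0$. We write $O(\eps^e)$ for an element of
$\eps^e\OO$, or a matrix of such elements. A \emph{unit} is an invertible
element of $\OO$, that is, an element of $\OO\setminus\eps\OO$. Every nonzero
element of $\LL$ is a unit times an integer power of $\eps$.

\subsection{Removing select gates and divisions}

\begin{lemma}[Symbolic inputs]\label{lem:select}
Let $C$ be a piecewise circuit for $\CERS_{m,r}$ over $\F$, and let
$f,g\in\LL[x]$ be monic of degrees $m,r$. One can replace each select gate of
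$C$ by one of its inputs or by $0$ so that, on input $(f,g)$, the resulting
circuit never divides by zero in $\LL$ and outputs the padded remainder list of
$(f,g)$.
\end{lemma}

\begin{proof}
Evaluate $C$ on $(f,g)$ over $\LL$, gate by gate, stopping if a divisor is zero.
Also run Euclid's algorithm on $(f,g)$ over $\LL$. Only finitely many nonzero
elements of $\LL$ occur in these two computations. As $\F$ is infinite, they are
all defined and nonzero on a nonempty Zariski-open set of $\F$-points.
Specializing at such a point preserves every zero test and every degree, so it
turns both computations into the corresponding computations on a monic pair over
$\F$. Hence no zero divisor was encountered, and the two outputs agree on the
open set. They are therefore equal in $\LL$. Replace each select gate by the
input it returned, or by $0$ if all its inputs were zero.
\end{proof}

\begin{lemma}[Extracting the lowest term]\label{lem:lowest}
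For every $D$ there are constants $\kappa,D'$ with the following property.
Suppose that $\Phi\in\LL$ has a rational circuit of size at most $s$, where
$s\geq2$, and depth at most $D$. Suppose also that
\[
\Phi=\eps^eP+O(\eps^{e+1})
\]
for some integer $e$ and some nonzero $P\in\F[X]$ of degree at most $s$. Then
$P$ has a division-free circuit of size at most $s^\kappa$ and depth at most
$D'$.
\end{lemma}

\begin{proof}
Call a polynomial \emph{easy} if it has a division-free circuit of size
$s^{O(1)}$ and depth $O(1)$, the constants depending only on $D$. An easy
polynomial has degree $s^{O(1)}$. By interpolation, its coefficients with
respect to any one variable are linear combinations of $s^{O(1)}$
specializations of it, and so are easy.

Keep a numerator and a denominator at each gate of the given circuit. For sums
use
\[
\sum_i\frac{A_i}{B_i}=\frac{\sum_iA_i\prod_{j\neq i}B_j}{\prod_jB_j},
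\]
and for products and quotients use the usual rules. This takes size $O(s^2)$ and
depth at most $2D$, and gives $\Phi=A/B$ with $A,B$ easy. The lowest nonzero
coefficients $A_*,B_*\in\F[X]$ of $A,B$ with respect to $\eps$ are easy, and
$A_*=PB_*$.

Choose an $\F$-point $\xi$ with $B_*(\xi)\neq0$, and rescale $A_*,B_*$ so that
$B_*(\xi)=1$. Let a tilde denote the substitution $X\mapsto\xi+z(X-\xi)$, with
$z$ a new variable. Then $z$ divides $1-\widetilde B_*$, so
\[
\widetilde A_*\sum_{j=0}^{s}(1-\widetilde B_*)^j
=\widetilde P\,\bigl(1-(1-\widetilde B_*)^{s+1}\bigr)
\equiv\widetilde P\pmod{z^{s+1}}.
\]
The left side is easy. Since $\deg_z\widetilde P\leq s$, the sum of its
coefficients of $z^0,\ldots,z^s$ is $\widetilde P|_{z=1}=P$.
\end{proof}

\section{Iterated matrix multiplication and continuants}

\subsection{The constant-depth lower bound}

\begin{theorem}[Limaye, Srinivasan, and Tavenas
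{\cite[Corollary~4]{LST}}]\label{thm:lst}
Let $\F$ have characteristic zero. For every $D$ there is $\mu>0$ such that, for
all sufficiently large $d$ and all $n\geq2^{100d}$, every division-free circuit
of depth at most $D$ for $\IMM_{n,d}$ has size at least $n^{d^\mu}$.
\end{theorem}

The original statement counts gates, bounds only the product-depth, and allows
arbitrary linear combinations at sum gates. It implies the form given here.

\subsection{Simulation by commutators}

Put
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad S(c)=I+cE.
\]
A \emph{word of length $\ell$} is a product of $\ell$ matrices of the form
$S(\pm\eps y)$ or $S(\pm\eps y)^\tr$, with $y\in X$. The inverse and the
transpose of a word are words of the same length.

\begin{lemma}[Commutator simulation]\label{lem:word}
Let $d=3^k$ and $\gamma_d=2^{(d-1)/2}$. Let $p$ be an entry of a product of $d$
matrices of size $n\times n$ whose entries are variables from $X$. Then some
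word of length $(10n^2)^k$ equals
\[
I+\gamma_d\,\eps^dp\,E+O(\eps^{d+1}).
\]
\end{lemma}

\begin{proof}
Write $[A,B]=ABA^{-1}B^{-1}=I+(AB-BA)A^{-1}B^{-1}$. If
$A=I+\eps^aA_0+O(\eps^{a+1})$ and $B=I+\eps^bB_0+O(\eps^{b+1})$ with
$a,b\geq1$, it follows that
\begin{equation}\label{eq:commutator}
[A,B]=I+\eps^{a+b}(A_0B_0-B_0A_0)+O(\eps^{a+b+1}).
\end{equation}

We use induction on $k$. For $k=0$, take $S(\eps p)$. An entry of a product of
$3d$ matrices is a sum of $n^2$ terms $p_1p_2p_3$, where each $p_i$ is an entry
of a product of $d$ matrices. For one such term, let $W_1,W_2,W_3$ be the words
of length $\ell=(10n^2)^k$ for $p_1,p_2,p_3$. The matrix
$H=EE^\tr-E^\tr E=\operatorname{diag}(1,-1)$ satisfies $HE-EH=2E$. Two
applications of~\eqref{eq:commutator} therefore give
\[
\bigl[[W_1,W_2^\tr],W_3\bigr]
=I+2\gamma_d^3\,\eps^{3d}p_1p_2p_3\,E+O(\eps^{3d+1}).
\]
This word has length $10\ell$, and $2\gamma_d^3=\gamma_{3d}$. Multiplying the
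$n^2$ words obtained in this way adds their terms of order $\eps^{3d}$.
\end{proof}

Given $c_1,\ldots,c_N\in\OO$, set $c_0=1$ and define the \emph{continuants}
\begin{equation}\label{eq:recurrence}
K_{-1}=0,\qquad K_0=1,\qquad K_{i+1}=c_iK_i+K_{i-1}\quad(0\leq i\leq N).
\end{equation}
In particular $K_0=K_1=1$.

\begin{corollary}\label{cor:continuant}
Let $d=3^k$ and $N=2(10n^2)^k$. There are $c_1,\ldots,c_N$, each equal to $0$ or
to $\pm\eps$ times a variable, such that
\[
K_N=1+\gamma_d\,\eps^d\,\IMM_{n,d}+O(\eps^{d+1}),
\qquad K_{N+1}=1+O(\eps^{d+1}).
\]
\end{corollary}

\begin{proof}
Take the word $W$ for $\IMM_{n,d}$. Inserting one factor $S(0)=I$ next to each
of its factors, write it as
\[
W=S(c_N)^\tr S(c_{N-1})\cdots S(c_2)^\tr S(c_1).
\]
Apply these factors, from right to left, to the column $(K_0,K_1)^\tr=(1,1)^\tr$.
The factor with label $c_i$ replaces the coordinate $K_{i-1}$ by $K_{i+1}$.
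Hence $(K_N,K_{N+1})^\tr=W(1,1)^\tr$.
\end{proof}

\section{From one Euclidean remainder to continuants}

\begin{theorem}[Continuants inside the middle remainder]\label{thm:remainder}
Let $N\geq1$, and let $c_1,\ldots,c_N\in\OO$ be such that $K_{N+1}$ is a unit.
Let $\delta$ be a positive power of $\eps$, and put
\[
m=2N+2,\qquad b_{2i}=(-1)^ic_i,\qquad b_{2i+1}=(-1)^{i+1}\qquad(0\leq i\leq N).
\]
Consider the monic pair
\[
f=x^m,\qquad
g=\sum_{h=0}^{m-1}b_h\,\delta^{-\lceil h^2/2\rceil}\,x^{m-1-h}.
\]
Its remainder sequence over $\LL$ contains a polynomial $R$ of degree $N+1$, and
\[
-\delta^{2N+1}\,\frac{[x^N]R}{[x^{N+1}]R}=\frac{K_N}{K_{N+1}}+O(\delta).
\]
\end{theorem}

\begin{proof}
Let $R=R_t$ be the first remainder of degree at most $N+1$, allowing for now the
terminal zero remainder. Since $\deg Q_i=\deg R_{i-1}-\deg R_i\geq1$, induction
on the recurrence for the cofactors gives $\deg V_i=m-\deg R_{i-1}$ for
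$i\geq1$. Thus $V_t=\sum_{j=0}^Nv_jx^j$ is nonzero of degree at most $N$.

Put $r_i=[x^{m-1-i}]R$. Then $r_0=\cdots=r_{N-1}=0$, while $r_N=[x^{N+1}]R$ and
$r_{N+1}=[x^N]R$. Comparing coefficients in $R\equiv V_tg\pmod{x^m}$ gives
\[
r_i=\sum_{j=0}^Nb_{i+j}\,\delta^{-\lceil(i+j)^2/2\rceil}\,v_j
\qquad(0\leq i\leq N+1).
\]
Choose an integer power $\lambda$ of $\eps$ such that the elements
$u_j=\lambda\delta^{-j^2}v_j$ all lie in $\OO$ and at least one is a unit. Put
$u_{-1}=u_{N+1}=0$ and $\rho_i=\lambda\delta^{i^2}r_i$. The identity
$(i+j)^2+(i-j)^2=2i^2+2j^2$ implies
\begin{equation}\label{eq:squares}
i^2+j^2-\lceil(i+j)^2/2\rceil=\lfloor(i-j)^2/2\rfloor,
\end{equation}
and therefore
\[
\rho_i=\sum_{j=0}^Nb_{i+j}\,\delta^{\lfloor(i-j)^2/2\rfloor}\,u_j.
\]
Modulo $\delta\OO$, only the terms with $|i-j|\leq1$ remain:
\begin{equation}\label{eq:three-terms}
\rho_i\equiv(-1)^i(u_{i-1}+c_iu_i-u_{i+1})\quad(0\leq i\leq N),
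\qquad \rho_{N+1}\equiv(-1)^{N+1}u_N.
\end{equation}

For $i<N$ we have $\rho_i=0$, so~\eqref{eq:three-terms} is the
recurrence~\eqref{eq:recurrence}. Hence $u_j\equiv K_ju_0$ for $0\leq j\leq N$.
Since some $u_j$ is a unit, $u_0$ is a unit. The last two congruences
in~\eqref{eq:three-terms} now read
\[
\rho_N\equiv(-1)^NK_{N+1}u_0,\qquad \rho_{N+1}\equiv(-1)^{N+1}K_Nu_0.
\]
So $\rho_N$ is a unit, which shows that $\deg R=N+1$, and
\[
-\delta^{2N+1}\frac{r_{N+1}}{r_N}=-\frac{\rho_{N+1}}{\rho_N}
\equiv\frac{K_N}{K_{N+1}}\pmod{\delta\OO}.\qedhere
\]
\end{proof}

\begin{remark}[The smallest case]
For $N=1$ we have $g=x^3-\delta^{-1}x^2-c_1\delta^{-2}x+\delta^{-5}$ and
\[
R=x^4\bmod g=(1+c_1)\delta^{-2}x^2+(c_1\delta^{-3}-\delta^{-5})x-\delta^{-6}.
\]
The left side in the theorem is $(1-c_1\delta^2)/(1+c_1)$, while
$K_1/K_2=1/(1+c_1)$.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

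\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\CERS\in\PAC^0_\F$. Let $k$ be large, and put $d=3^k$ and
$n=2^{d^2}$. No implied constant in a size or depth bound below depends on $k$.

Take $N=2(10n^2)^k\leq n^{3k}$ and $c_1,\ldots,c_N$ from
Corollary~\ref{cor:continuant}. Then $K_{N+1}$ is a unit, so
Theorem~\ref{thm:remainder} applies with $\delta=\eps^{d+1}$. It gives a monic
pair $(f,g)$ of degrees $2N+2$ and $2N+1$, with a remainder $R$ such that
\[
\Phi:=-\frac1{\gamma_d}
\left(1+\delta^{2N+1}\frac{[x^N]R}{[x^{N+1}]R}\right)
=\eps^d\,\IMM_{n,d}+O(\eps^{d+1}).
\]

Each coefficient of $g$ is a product of $O(dN^2)$ factors, each a constant, a
variable, $\eps$ or $1/\eps$, and $d\leq N$. Feed the coefficients of $f$ and
$g$ to the assumed circuit, remove its select gates by Lemma~\ref{lem:select},
and form $\Phi$ from the two outputs that carry the top coefficients of $R$.
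This is a rational circuit for $\Phi$ of size $N^{O(1)}$ and depth $O(1)$.

By Lemma~\ref{lem:lowest}, $\IMM_{n,d}$ has a division-free circuit of depth
$O(1)$ and size $N^{O(1)}=n^{O(k)}$. By Theorem~\ref{thm:lst}, this size is at
least $n^{3^{\mu k}}$ for some $\mu>0$ independent of $k$. These bounds are
incompatible for large $k$. Thus $\CERS\notin\PAC^0_\F$. The output of $\CEEA$
includes that of $\CERS$, so $\CEEA\notin\PAC^0_\F$ too.
\end{proof}

\section{Further consequences}

The proof of Lemma~\ref{lem:select} applies unchanged to a circuit that outputs
only one specified remainder, or only the quotients. This gives the first two
observations below.

\paragraph{A single remainder.}
Section~\ref{sec:main} uses only one remainder. So computing the first remainder
of degree at most $m/2$ is already outside $\PAC^0_\F$, even for $f=x^m$.

\paragraph{The quotient list.}
For a polynomial $P$ of degree $p\geq1$, put $\sigma(P)=[x^{p-1}]P/[x^p]P$. In
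the setting of Theorem~\ref{thm:remainder}, we have
$\deg R_{i+1}\leq\deg R_{i-1}-2$ for $1\leq i\leq t$, and hence
$\sigma(R_{i-1})=\sigma(Q_i)+\sigma(R_i)$. Since $\sigma(x^m)=0$, it follows
that $\sigma(R_t)=-\sum_{i=1}^t\sigma(Q_i)$. Thus $\Phi$ can be computed from
the quotients in constant depth. This recovers Ferman's lower bound for
polynomial continued fractions \cite[Section~9]{Ferman}.

\paragraph{Other fields.}
Apart from Theorem~\ref{thm:lst}, we used only that $\F$ is infinite and that
$2\neq0$. Forbes~\cite{Forbes} proved the lower bound of Theorem~\ref{thm:lst}
over every field for $d=o(\log n)$, which covers our choice $n=2^{d^2}$. So
Theorem~\ref{thm:main} holds over every infinite field of characteristic other
than two.

\section{Conclusion}

The lower bound needs just one property of Euclid's algorithm: halfway through,
it produces a remainder and a cofactor that both have small degree. For
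$f=x^m$ and a suitably weighted $g$, these degree bounds force the cofactor to
carry out a prescribed three-term recurrence, and such recurrences can encode
iterated matrix multiplication.

\begin{thebibliography}{9}

\bibitem{AW}
R.~Andrews and A.~Wigderson.
Constant-depth arithmetic circuits for linear algebra problems.
In \emph{Proc.\ FOCS}, 2024. arXiv:2404.10839, revision of September 2025.

\bibitem{BC}
M.~Ben-Or and R.~Cleve.
Computing algebraic formulas using a constant number of registers.
\emph{SIAM J.\ Comput.} 21(1):54--58, 1992.

\bibitem{BGY}
R.~P. Brent, F.~G. Gustavson, and D.~Y.~Y. Yun.
Fast solution of Toeplitz systems of equations and computation of Pad\'e
approximants.
\emph{J.\ Algorithms} 1(3):259--295, 1980.

\bibitem{BIZ}
K.~Bringmann, C.~Ikenmeyer, and J.~Zuiddam.
On algebraic branching programs of small width.
\emph{J.\ ACM} 65(5), 2018. arXiv:1702.05328.

\bibitem{DGIJL}
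P.~Dutta, F.~Gesmundo, C.~Ikenmeyer, G.~Jindal, and V.~Lysikov.
Homogeneous algebraic complexity theory and algebraic formulas.
In \emph{Proc.\ ITCS}, 2024. arXiv:2311.17019.

\bibitem{Ferman}
A.~Ferman.
The complete extended Euclidean scheme is not in piecewise arithmetic
$\mathrm{AC}^0$.
arXiv:2608.01987, 2026.

\bibitem{Forbes}
M.~A. Forbes.
Low-depth algebraic circuit lower bounds over any field.
In \emph{Proc.\ CCC}, LIPIcs 300, Article~31, 2024.

\bibitem{LST}
N.~Limaye, S.~Srinivasan, and S.~Tavenas.
Superpolynomial lower bounds against low-depth algebraic circuits.
In \emph{Proc.\ FOCS}, 2021. ECCC TR21-081.

\bibitem{Strassen}
V.~Strassen.
Vermeidung von Divisionen.
\emph{J.\ Reine Angew.\ Math.} 264:184--202, 1973.

\end{thebibliography}

\end{document}
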